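# A short proof that coded caching with user cooperation is order-optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, You, Wu and Ma showed that their centralized caching scheme for broadcast networks with cooperating users is within a factor 31 of the optimal delay. We give a short, self-contained proof of this theorem, including achievability, with the factor 8. The proof uses one symmetrized time slot, one cut-set inequality and one choice of cut size. The same two lemmas give their decentralized constant-gap results, with the constants 24, 6 and 77 replaced by 8, 6 and 18. An optional refinement lowers the centralized factor to 6.

## 1. The theorem

### Model

We use the model of [1, 2]. A server holds $N$ independent files $W_1,\dots,W_N$, each consisting of $F$ uniform bits. There are $K$ users, where $2\le K\le N$. User $k$ stores an arbitrary function $Z_k$ of the files, of at most $MF$ bits, where $0\le M\le N$. Each user $k$ then announces a demand $d_k$.

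Delivery takes at most $TF$ time slots. In each slot two things happen in parallel:

- The server broadcasts one bit to all users.
- At most $a$ pairwise disjoint groups of users are active. In each group one member, the *sender*, sends one bit computed from its cache to the other members, the *receivers*.

Here $1\le a\le\lfloor K/2\rfloor$ is the parameter called $\alpha_{\max}$ in [1]. The groups and senders are chosen as functions of the slot and the demands.

The delay $T$ is *achievable* if, for every demand vector, each user $k$ can decode $W_{d_k}$ with error probability tending to $0$ as $F\to\infty$. Let $T^*$ be the infimum of the achievable delays. Our lower bounds use only distinct demands, and our schemes work for all demands.

Write
$$p=M/N,\qquad q=1-p,\qquad t=Kp.$$
We regard $T^*$ as a function of $t\in[0,K]$. It is nonincreasing, since memory can be left unused. Define the increasing function
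$$D(x)=1+x+\max_{\alpha\in\{1,\dots,a\}}\ \alpha\min\{\lfloor K/\alpha\rfloor-1,\ x\}.$$
The centralized delay $T_{\rm c}(t)$ of [1] is the lower convex envelope of the points
$$\Big(j,\ \frac{K-j}{D(j)}\Big),\qquad j=0,1,\dots,K.$$

### Previous results

The main theorem of Chen, You, Wu and Ma [1, Theorems 2 and 3] is
$$T^*\le T_{\rm c}\le 31\,T^* .$$
It first appeared, with the same gap argument, in Chen, Yin, You, Geng and Wu [2]. I know of no other proof and no better constant for this network.

That argument derives cut-set bounds from $\lfloor N/s\rfloor$ demand vectors and treats three regimes using numerically tuned constants. In the main regime it invokes the factor-12 theorem of Maddah-Ali and Niesen [3] for the network without cooperation, which needs a case analysis of its own. The factor 12 has been lowered to 2.315 [5] and 2.00884 [6]. As [1] suggests, such results could be used to lower the factor 31, but the proof would then depend on their gap analyses.

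### What is new

**Theorem 1.** *For all $K,N,M,a$ as above,*
$$T^*\le T_{\rm c}\le 8\,T^*.$$
*More precisely, the factor 8 can be replaced by $4t/\lfloor t\rfloor$ when $t\ge1$, and by $5$ when $t<1$.*

Sections 2–4 contain the whole proof. It uses only basic properties of entropy and Fano's inequality.

The main simplification is to **use one integer for both the converse and the scheme**. A set of $s$ users hears at most $\alpha=\min\{a,s\}$ groups at a time. If $t\ge1$ and $s$ is the integer nearest to $1/(2p)$, there is also room to run $\alpha$ groups of full size. The factor $1+\alpha$ then appears in both bounds and cancels. Thus one computation covers all $t\ge1$ and all $a$, and no earlier gap theorem is needed.

The proof also supplies two details missing from [1]. We construct the centralized schedule for all parameters, where [1] gives an example and asserts the general case. We also avoid the choice $s=0.275N$ in [1, Appendix B], which need not be an integer at most $K$.

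Section 5 treats decentralized placement, and Section 6 lowers 8 to 6. Neither is needed for Theorem 1.

## 2. Achievability

The placement and the XOR messages are those of [3], with users as senders as in [1, 7]. We obtain the schedule by symmetrizing a single slot. A related enumeration of all partitions appears in the decentralized scheme of [1].

Fix an integer $0\le j<K$. Suppose the files contain disjoint pieces $W_{n,A}$ of a common length, where $A$ runs over the $j$-element sets of users and every user in $A$ caches $W_{n,A}$. Call a pair $(k,A)$ with $k\notin A$ a *need*: user $k$ must be sent $W_{d_k,A}$. Let $B$ be the total number of bits over all needs.

**Lemma 2.** *Fix at most $a$ disjoint groups, each of size at most $j+1$, with $g$ receivers in total. Then all needs can be met in $B/(j+1+g)+O(1)$ slots. If $g>0$, they can be met without the server in $B/g+O(1)$ slots. The $O(1)$ terms do not depend on $F$.*

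*Proof.* Let $S$ be a set of $j+1$ users and let $R\subseteq S$. Form the XOR, over $k\in R$, of one bit of $W_{d_k,S\setminus\{k\}}$. Each user in $R$ caches all the other summands and so recovers its own. This XOR therefore serves $|R|$ needs. It can be sent by the server or by any user in $S\setminus R$.

Build one slot as follows. The server uses any $S$, with $R=S$. Each group uses any $S$ containing it, with $R$ its set of receivers. These sets $S$ may overlap, since only the members of a group take part in its transmission. The slot serves $j+1+g$ needs, counted with multiplicity.

Run this slot under each of the $K!$ permutations of the users, taking a fresh bit each time a need is served. The permutations act transitively on the needs, so this block of slots serves every need equally often. Repeating the block therefore finishes all needs together, with zero padding only in the last block. Every earlier slot delivers $j+1+g$ new bits. Omitting the server gives the second statement. ∎

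For $t=j<K$, split each file equally among the $j$-element sets $A$. Each user stores a fraction $j/K=p$ of the library, and $B=(K-j)F$. Take $\alpha$ disjoint groups of size $\min\{\lfloor K/\alpha\rfloor,\ j+1\}$, where a group of size one is idle. For the best $\alpha$, Lemma 2 gives the delay $(K-j)/D(j)$. For $t=K$ nothing has to be sent.

Any convex combination of these points is obtained by splitting the files in the corresponding proportions and serving the parts in turn. The $O(1)$ bits left over by rounding are not cached and are sent by the server. Hence $T^*\le T_{\rm c}$.

## 3. The cut-set inequality

For the network without cooperation, the bound $s(1-sp)$ below appears in [5, Theorem 1], where it is derived from Han's inequality. We use the underlying chain-rule argument directly, with a single demand vector.

**Lemma 3.** *For every integer $1\le s\le K$,*
$$\big(1+\min\{a,s\}\big)\,T^*\ \ge\ s(1-sp). \tag{1}$$
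*Moreover,*
$$T^*\ \ge\ K(1-t). \tag{2}$$

*Proof.* Take any scheme of delay $T$. Put $Z=(Z_1,\dots,Z_s)$ and
$$h_n=H(W_n\mid Z,W_1,\dots,W_{n-1}).$$
Then $\sum_n h_n=H(W_1,\dots,W_N\mid Z)\ge (N-sM)F$. Let $J$ index the $s$ largest of the $h_n$. By the chain rule, and because conditioning reduces entropy,
$$H\big((W_n)_{n\in J}\mid Z\big)\ \ge\ \sum_{n\in J}h_n\ \ge\ \frac sN(N-sM)F\ =\ s(1-sp)F .$$

Let users $1,\dots,s$ demand the files in $J$. By Fano's inequality, any string $Y$ that together with $Z$ allows these files to be decoded has at least $s(1-sp)F-o(F)$ bits.

For (1), let $Y$ list the transmitted bits that these users hear. In each slot they hear the server and at most $\min\{a,s\}$ groups, because the groups are disjoint. So $Y$ has at most $(1+\min\{a,s\})TF$ bits.

For (2), take $s=K$. Every user transmission is now a function of $Z$, so $Y$ need only contain the server's $TF$ bits. ∎

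Lemma 3 implies the lower bound of [1, Theorem 1]. The case $s=1$ gives its first term, $T^*\ge q/2$. Its other terms are at most $s(1-t)$ and $s(1-sp)/(1+a)$, since $\lfloor N/s\rfloor\le N/s$.

## 4. Proof of the gap

For $t=K$ both delays are zero. For $1/2\le t<K$, define the integers $s$ and $\alpha$ by
$$(2s-1)\,t<K\le(2s+1)\,t,\qquad \alpha=\min\{a,s\}.$$
Then $1\le s\le K$ and $|1-2sp|\le p$. By (1),
$$(1+\alpha)\,T^*\ \ge\ s(1-sp)\ =\ \frac{1-(1-2sp)^2}{4p}\ \ge\ \frac{1-p}{4p}\ =\ \frac{K-t}{4t}. \tag{3}$$

**The case $1\le t<K$.** Put $j=\lfloor t\rfloor$. Since $(s-1)(j-1)\ge0$, and $(2s-1)j$ is an integer less than $K$,
$$\alpha(j+1)\ \le\ s(j+1)\ \le\ (2s-1)j+1\ \le\ K .$$
Thus $\lfloor K/\alpha\rfloor-1\ge j$, and so $D(j)\ge(1+\alpha)j$. Interpolating between $j$ and $j+1$, and using $D(j+1)\ge D(j)$, gives
$$T_{\rm c}(t)\ \le\ \frac{K-t}{D(j)}\ \le\ \frac{K-t}{(1+\alpha)j}. \tag{4}$$
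By (3), the right side is at most $(4t/j)\,T^*\le 8T^*$.

**The case $0\le t<1$.** The previous case gives $(K-1)/D(1)\le4T^*(1)$. Interpolate between $0$ and $1$, then use (2) and the monotonicity of $T^*$:
$$T_{\rm c}(t)\ \le\ (1-t)K+t\,\frac{K-1}{D(1)}\ \le\ T^*(t)+4T^*(1)\ \le\ 5\,T^*(t). \tag{5}$$

This proves Theorem 1. ∎

*Remark.* Appendix B of [1] evaluates the formula $(K-t)/D(t)$ at real $t$ instead of taking the envelope. Our gap bounds hold for that quantity too. For $t\ge1$ it is at most the middle term of (4). On $[0,1]$ it equals the convex function $(K-t)/(1+(1+a)t)$, which lies below the chord in (5).

## 5. Decentralized placement

Let $0<p<1$. As in [4], each user independently caches a uniformly random set of $\lfloor pF\rfloor$ bits of each file. Define
$$w_j=K\binom{K-1}{j}p^jq^{K-j},\qquad
g_j=\begin{cases}aj,& a(j+1)<K,\\[2pt] K-\lceil K/(j+1)\rceil,& a(j+1)\ge K,\end{cases}$$
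and note that $\sum_{j=0}^{K-1}w_j=Kq$. Put
$$R_0=w_0=Kq^K,\qquad R_{\rm s}=\sum_{j=0}^{K-1}\frac{w_j}{j+1}=\frac qp\,(1-q^K),\qquad R_{\rm u}=\sum_{j=1}^{K-1}\frac{w_j}{g_j}.$$
These are the three quantities in [1, Theorem 4]; the function $f(K,s)$ used there equals $K-\lceil K/s\rceil$. The decentralized delay of [1] is
$$T_{\rm d}=\max\{R_0,\ Q\},\qquad Q=\frac{R_{\rm s}R_{\rm u}}{R_{\rm s}+R_{\rm u}-R_0}.$$

Let $p_{\rm th}=1-(K+1)^{-1/(K-1)}$. The constant bounds on $T_{\rm d}/T^*$ in [1, Theorem 5] compare with ours as follows.

| Range | [1] | Here |
|---|---|---|
| $a=1$, all $p$ | 24 | 8 |
| $a=\lfloor K/2\rfloor$, $p\ge p_{\rm th}$ | 6 | 6 |
| $1<a<\lfloor K/2\rfloor$, $p\ge p_{\rm th}$ | 77 | 18 |

**Theorem 4.** *Decentralized placement achieves the delay $T_{\rm d}$. Let $c=6$ if $a=\lfloor K/2\rfloor$, and $c=18$ otherwise. Then*
$$T_{\rm d}\le4(1+a)\,T^*\qquad\text{and}\qquad T_{\rm d}\le\max\{R_0,\ c\,T^*\}.$$
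*If $p\ge p_{\rm th}$, then $T_{\rm d}\le c\,T^*$.*

*Proof.* **Achievability.** With probability tending to one, the part of each file cached by exactly the users in $A$ has $p^{|A|}q^{K-|A|}F+o(F)$ bits. After padding to equal lengths, the needs with $|A|=j$ total $w_jF+o(F)$ bits.

By Lemma 2, the server alone delivers these at $j+1$ bits per slot. For $j\ge1$, the users alone deliver them at $g_j$ bits per slot. To see this, take $a$ groups of size $j+1$ if $a(j+1)<K$. Otherwise partition all users into $\lceil K/(j+1)\rceil\le a$ groups of size at most $j+1$.

Give the server all uncached pieces and a fraction $\lambda$ of every other piece, and give the users the rest. The two delays are $R_0+\lambda(R_{\rm s}-R_0)$ and $(1-\lambda)R_{\rm u}$. If $R_{\rm u}\le R_0$, then $\lambda=0$ gives delay $R_0$. Otherwise $\lambda=(R_{\rm u}-R_0)/(R_{\rm s}+R_{\rm u}-R_0)$ makes both delays equal to $Q$.

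**The gap.** Since $R_0\le R_{\rm s}$, we have $Q\le R_{\rm s}$. Also, $Q$ is the weighted mean of $R_0$ and $R_{\rm u}$ with respective weights $R_{\rm u}$ and $R_{\rm s}-R_0$. Hence
$$T_{\rm d}\le R_{\rm s}\qquad\text{and}\qquad T_{\rm d}\le\max\{R_0,R_{\rm u}\}.$$

If $t\ge1/2$, then (3) gives $R_{\rm s}\le q/p\le4(1+a)T^*$. If $t<1/2$, then (2) gives $R_{\rm s}\le K\le2T^*$. This proves the first bound of the theorem.

For the second bound, recall that $q\le2T^*$. For $j\ge1$ we have $K-\lceil K/(j+1)\rceil\ge\lfloor K/2\rfloor\ge K/3$, so $g_j\ge\min\{aj,K/3\}$.

- If $a=\lfloor K/2\rfloor$, then $g_j\ge K/3$. Therefore $R_{\rm u}\le3q\le6T^*$.
- If $a\ge2$, use $\dfrac1{g_j}\le\dfrac{2}{a(j+1)}+\dfrac3K$ to get
$$R_{\rm u}\ \le\ \frac2a\,R_{\rm s}+3q\ \le\ \Big(\frac{8(1+a)}a+6\Big)T^*\ \le\ 18\,T^*.$$
- In the remaining case $a=1$, and the first bound gives $T_{\rm d}\le 8T^*$.

Finally, $p\ge p_{\rm th}$ means $q^{K-1}\le1/(K+1)$. In that case $R_0=Kq^K\le q\le2T^*$. ∎

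Some restriction on $p$ is necessary for a constant gap. For $t=1$ and $a=\lfloor K/2\rfloor$, Theorem 1 gives $T^*\le(K-1)/(2+a)<2$, while $T_{\rm d}\ge K(1-1/K)^K\ge K/4$.

## 6. An optional refinement

Revealing the caches one at a time, as in [5, 6], improves the centralized constant. The quadratic identity at the end of the proof is also used in [6].

**Proposition 5.** *For $t\ge1$,*
$$T_{\rm c}\le\frac{2(t+1)}{\lfloor t\rfloor}\,T^*.$$
*Hence $T_{\rm c}\le6T^*$ for all parameters, and the factor tends to $2$ as $t\to\infty$.*

*Proof.* Assume $t<K$. Put $j=\lfloor t\rfloor$ and $x=(K+1)/(t+1)>1$. Let $s$ be the integer with $s<x\le s+1$, and let $\alpha=\min\{a,s\}$. Since $s(j+1)<K+1$, we have $\alpha(j+1)\le K$. So (4) holds for this $\alpha$.

Take any scheme and choose distinct demands $d_1,\dots,d_s$ successively. At step $i$, condition on
$$V_i=(Z_1,\dots,Z_i,\ W_{d_1},\dots,W_{d_{i-1}}).$$
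The $N+1-i$ files not yet chosen have joint conditional entropy at least $(N+1-i-iM)F$. So one of them, which we take as $W_{d_i}$, satisfies
$$\frac{H(W_{d_i}\mid V_i)}F\ \ge\ 1-\frac{iM}{N+1-i}\ \ge\ 1-\frac{it}{K+1-i}\ =\ \frac{K+1-i(t+1)}{K+1-i}\ \ge\ 1-\frac ix .$$
The second inequality uses $N\ge K$, and the last uses $i<x$.

Let $Y$ list the bits heard by users $1,\dots,s$. The chain rule and Fano's inequality give
$$H(Y)\ \ge\ I(Y;Z_1,W_{d_1},\dots,Z_s,W_{d_s})\ \ge\ \sum_{i=1}^sI(Y;W_{d_i}\mid V_i)\ =\ \sum_{i=1}^sH(W_{d_i}\mid V_i)-o(F).$$
Since $Y$ has at most $1+\alpha$ bits per slot,
$$(1+\alpha)\,T^*\ \ge\ s-\frac{s(s+1)}{2x}\ =\ \frac{x-1}2+\frac{(x-s)(s+1-x)}{2x}\ \ge\ \frac{x-1}{2}\ =\ \frac{K-t}{2(t+1)}.$$
Comparing this with (4) proves the stated bound. Its factor is less than $2+4/j\le6$, and (5) covers $t<1$. ∎
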